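\documentclass[10pt,reqno]{amsart}
\usepackage[margin=8em]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
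\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hbS}{\widehat{\mathbf{S}}}
\newcommand{\hbH}{\widehat{\mathbf{H}}}
\newcommand{\hcH}{\widehat{\mathcal{H}}}
\newcommand{\ubar}[1]{\underline{\smash{#1}}}
\newcommand{\pH}{{}^{p}\mathscr{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ad}{ad}
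\DeclareMathOperator{\id}{id}

\title[Generalised Springer correspondence by comparison of orders]{Generalised Springer correspondence for $\bZ/m$-graded Lie algebras by comparison of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig and Yun partitioned the simple equivariant perverse sheaves on the nilpotent cone of a $\bZ/m$-graded simple Lie algebra into series, and attached to each series a degenerate double affine Hecke algebra (dDAHA). W.~Liu proved that each series parametrises the simple modules in a block of this algebra. We give a short proof of his theorem. The completed dDAHA and the completed extension algebra of the spiral inductions are both orders in matrices over the skew group ring of a finite reflection group. Each has a triangular basis with explicit leading coefficients, and an elementary argument shows that these coefficients determine the order. No convolution product is computed, no Hecke relation is checked on the geometric side, and the corresponding theorem for graded affine Hecke algebras is not used.
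\end{abstract}

\maketitle

\section*{Introduction}

This article gives a new proof of the generalised Springer correspondence between $\bZ/m$-graded Lie algebras and degenerate double affine Hecke algebras with possibly unequal parameters. The correspondence, which contains a conjecture of Lusztig--Yun~\cite{LY3}, is the main theorem of W.~Liu's article~\cite{Liu}. It is Theorem~\ref{theo:main} below.

\subsection*{Perverse sheaves on $\bZ/m$-graded Lie algebras and dDAHAs}

Let $G$ be a simply connected simple complex group, and let $\fg=\bigoplus_{\ubar n\in\bZ/m}\fg_{\ubar n}$ be a grading of its Lie algebra, inner or not. Fix an integer $\eta\neq0$. Put
\[
K=G_{\ubar 0},\qquad V=\fg_{\ubar\eta},\qquad r=\eta/2m,
\]
where $G_{\ubar0}$ is the connected reductive subgroup with Lie algebra $\fk=\fg_{\ubar0}$. By~\cite{LY1}, the set $\Irr\Perv_K(V^{\mathrm{nil}})$ is partitioned into series indexed by \emph{admissible systems} $\xi$. The series of $\xi$ consists of the constituents of certain semisimple complexes $\bI^\nu$, the \emph{spiral inductions} of a cuspidal local system. They are indexed by the alcoves $\nu$ of an affine Weyl group $W$, modulo the stabiliser $W_x$ of a point $x$. Let $\Sigma$ be a set of representatives, and put
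\[
[\bI^\nu:\sF]=\bigoplus_{k\in\bZ}\Hom(\sF,\pH^k\bI^\nu),\qquad \bL_\sF=\bigoplus_{\nu\in\Sigma}[\bI^\nu:\sF].
\]
The system $\xi$ also determines a dDAHA $\bH$, a block $\cO_{x,r}(\bH)$ of integrable modules, and a weight $(x_\nu,r)$ for each $\nu$. The definitions are recalled in \S\ref{sec:setup} and \S\ref{sec:daha}.

\begin{theo*}[= Theorem~\ref{theo:main}]
The spaces $\bL_\sF$ carry $\bH$-module structures such that $\sF\mapsto\bL_\sF$ is a bijection
\[
\Irr\Perv_K(V^{\mathrm{nil}})_\xi\xrightarrow{\ \sim\ }\Irr\cO_{x,r}(\bH)
\]
and $[\bI^\nu:\sF]$ is the generalised weight space of $\bL_\sF$ of weight $(x_\nu,r)$. The last property determines the module $\bL_\sF$ up to isomorphism.
\end{theo*}

By the uniqueness statement, these are the modules constructed in~\cite{LY3} and in~\cite{Liu}.

\subsection*{Comparison of orders}

Liu starts from Lusztig's realisation of graded affine Hecke algebras as extension algebras~\cite{Lu88,Lu95,EM}. He shows that it is compatible with induction and localisation, and glues the resulting maps into a homomorphism from the dDAHA to a completed extension algebra. He then proves that the image is dense, by filtering Steinberg varieties by the affine Bruhat order and computing convolution on the graded pieces.

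We replace all of these steps by one statement of commutative algebra. Let $F$ be the fraction field of the completed polynomial part of $\bH$. We consider families of lattices in $F\rtimes W_x$, indexed by pairs of alcoves, which are closed under multiplication and have triangular bases whose leading coefficients are products over separating walls. Proposition~\ref{prop:rigid} says that such a family is determined, up to conjugation, by one integer $d_H$ for each wall $H$.

The polynomial representation of $\bH$ gives one such family. The localised costalks of the $\bI^\nu$ at a single point give another. The integers $d_H$ agree by a count of $\mathfrak{sl}_2$-weights. Hence the two completed algebras are isomorphic, and the theorem follows from the decomposition theorem.

Apart from general sheaf theory, the proof uses the structural facts on cuspidal local systems stated as (A), (B) and (C) in \S\ref{sec:setup}. One further result of~\cite{LY1} is used for the uniqueness statement only. Nothing proved in~\cite{Liu} is used.

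\subsection*{Related works}

The principal series was treated by Vasserot~\cite{Va}. Several of our ingredients are borrowed. Ginzburg--Kapranov--Vasserot~\cite{GKV} described Hecke algebras inside skew group rings by conditions in codimension one, and comparison in codimension one is a standard tool for Coulomb branches~\cite{BFN}. The computation of extension algebras by torus localisation is familiar from quiver Hecke algebras~\cite{VV,Sa}. The completion in \S\ref{sec:daha} goes back to~\cite{Lu89,DFO}. It is developed for orders in skew group rings by Webster~\cite{We}, and for dDAHAs by Liu~\cite{LiuKZ}. The stratification in Proposition~\ref{prop:cells} and the vanishing of its bad strata follow~\cite[\S4]{Lu88} and~\cite[\S5]{LY1}, as does~\cite[\S7]{Liu}. The passage from an extension algebra to its simple modules is that of~\cite[\S8.6]{CG}. Characters of simple modules were shown to be independent for graded affine Hecke algebras in~\cite{EM}.

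What is new here, as far as we know, is Proposition~\ref{prop:rigid} and its use to identify the two algebras without first constructing a map between them.

\subsection*{Organisation of the article}

In \S\ref{sec:setup} we recall the setting and make the weight count. In \S\ref{sec:orders} we prove the rigidity statement. In \S\ref{sec:daha} and \S\ref{sec:ext} we check its hypotheses for the dDAHA and for the extension algebra. The theorem is deduced in \S\ref{sec:simple} and illustrated in \S\ref{sec:example}.

\section*{Convention and notation}

Varieties are complex, and sheaves have coefficients in $\bk=\overline{\bQ}_\ell$. We use the equivariant derived categories of~\cite{BL}, and all functors are derived. The torus $\bC^\times_q$ acts on $V$ and on $\fm$ by $q^{-2}$. For a group $L$ we write $L_q=L\times\bC^\times_q$. We write $\bX_*(L)_\bQ$ for the set of fractional cocharacters, and $U^{\gamma>0}$ for the sum of the positive weight spaces of a fractional cocharacter $\gamma$ in a representation $U$. The Euler class $\eu(U)$ of a representation of a torus is the product of its weights. The dDAHA is normalised as in~\cite{Liu}.

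\section{Spirals and relative affine roots}\label{sec:setup}

We recall the setting of~\cite{LY1,LY3} in coordinates which do not distinguish between inner and outer gradings.

\subsection{Spirals}

Fix a maximal torus $T\subset K$, and equip $\mathbb{A}=\bX_*(T)_\bQ$ with the Killing form. Let $n\in\bZ$, and let $\alpha$ be a weight of $T$ in $\fg_{\ubar n}$, possibly zero. We call the function $a=\alpha+n/m$ on $\mathbb{A}$ an \emph{affine root of degree $n$}, and denote the weight space by $\fg_a\subset\fg_{\ubar n}$. This is the apartment of~\cite{LY3}, with its origin moved to the point which defines the grading.

Let $\varepsilon=\eta/|\eta|$. For $y\in\mathbb{A}$, let $\fp^y_n$, $\fl^y_n$ and $\fu^y_n$ be the sums of the $\fg_a$ over the $a$ of degree $n$ with $\varepsilon a(y)\le0$, $a(y)=0$ and $\varepsilon a(y)<0$ respectively. Then $\fp^y_*$ is the \emph{spiral} of the fractional cocharacter $-\varepsilon my$, with \emph{splitting} $\fl^y_*$ and nilradical $\fu^y_*$. The sum $\fl^y=\bigoplus_n\fl^y_n$ is a reductive subalgebra of $\fg$ with Cartan subalgebra $\operatorname{Lie}T$.

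\subsection{Admissible systems}

Fix an admissible system $\xi=(M,\fm_*,\rO,\sC)$. Up to conjugation by $K$, this means that $\fm_*=\fl^y_*$ for some $y$, that $M$ is the connected subgroup with Lie algebra $\fm=\fl^y$, and that $\sC$ is an irreducible equivariant cuspidal local system on a nilpotent $M$-orbit $\rO$ meeting $\fm_\eta$. Cuspidality means that
\begin{equation}\label{eq:cusp}
\rH^*_c\big((z+\fn)\cap\rO,\sC\big)=0
\end{equation}
whenever $\fn$ is the nilradical of a proper parabolic subalgebra of $\fm$ containing $z$. The dual $\sC^\vee$ is also cuspidal.

Let $M_0$ be the connected subgroup with Lie algebra $\fm_0$, and let $Z$ be the connected centre of $M$. The following is known from~\cite[2.8]{Lu84} and~\cite[\S4]{Lu95b}; see also~\cite[1.2]{LY1}.

\begin{enumerate}[label=(\Alph*)]
\item The set $\rO_\eta=\rO\cap\fm_\eta$ is the open $M_0$-orbit in $\fm_\eta$. The restriction $\sC_\eta$ of $\sC$ to it is irreducible and clean: its $!$- and $*$-extensions to $\fm_\eta$ agree. There is an $\mathfrak{sl}_2$-triple $\phi=(e,h,f)$ in $\fm$, with $e\in\rO_\eta$, such that $\fm_n$ is the $(2n/\eta)$-eigenspace of $\ad h$. The group $Z_{M_0}(e)=Z_M(\phi)$ has neutral component $Z$.
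\end{enumerate}

Since $h$ is central in $\fm_0$, we may view it as a cocharacter $q\mapsto q^h$ of $T$. Put $x=-rh\in\mathbb{A}$. For an affine root $a=\alpha+n/m$ we have
\begin{equation}\label{eq:degree}
a(x)=n/m-r\langle\alpha,h\rangle .
\end{equation}
Let $\EE\subset\mathbb{A}$ be the common zero set of the affine roots occurring in $\fm_*$. It is an affine space with direction $\bX_*(Z)_\bQ$. It contains $x$ by (A) and~\eqref{eq:degree}. Since $h\in[\fm,\fm]$ is orthogonal to this direction, $x$ is the point of $\EE$ nearest to the origin. It is denoted by $\mathbf{x}^M$ in~\cite{Liu}.

\begin{lemm}\label{lemm:cusp}
Let $\gamma\in\bX_*(T)_\bQ$ be non-central in $M$, and let $z\in\fm_\eta$ be fixed by $\gamma$. Then
\[
\rH^*_c\big((z+\fm_\eta^{\gamma>0})\cap\rO,\sC^\vee\big)=0 .
\]
\end{lemm}

\begin{proof}
The torus $\{(q^h,q)\}\subset M_q$ acts on $X=(z+\fm^{\gamma>0})\cap\rO$, and $\sC^\vee$ is equivariant for it. The fixed locus $X'$ is the variety in the statement. By~\eqref{eq:cusp}, the equivariant cohomology of $X$ with compact supports vanishes. By the localisation theorem, the free module $\rH^*_c(X',\sC^\vee)\otimes\rH^*_{\bC^\times}(\mathrm{pt})$ is torsion, hence zero.
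\end{proof}

\subsection{The relative affine root system}

A \emph{wall} is a hyperplane of $\EE$ cut out by an affine root. The walls divide $\EE$ into \emph{alcoves}, which form a set $\Xi$. If $y$ is a generic point of a wall $H$, then $\fm$ is the Levi factor of a maximal parabolic subalgebra of $\fl=\fl^y$. Write $\fl^\beta$ for the sum of the $\fg_a\subset\fl$ with $a|_\EE=\beta$, and $[j]$ for the simple $\mathfrak{sl}_2$-module of dimension $j$. We need two more facts. The first is from~\cite[2.8--2.13]{Lu88}. For the second, see~\cite[\S2]{LY3}, which rests on~\cite{Lu95c,Lu02}.

\begin{enumerate}[label=(\Alph*),start=2]
\item We have $\fl=\fm\oplus\fl^{\beta}\oplus\fl^{-\beta}\oplus\fl^{2\beta}\oplus\fl^{-2\beta}$ for an affine function $\beta$ on $\EE$ with zero set $H$. There is an integer $c=c_{\pm\beta}\ge2$ such that, as modules for $\phi$,
\[
\fl^{\pm\beta}\cong[c-1]\oplus[c-3]\oplus\cdots,\qquad
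\fl^{\pm2\beta}\cong\begin{cases}0&\text{if $c$ is even,}\\ [1]&\text{if $c$ is odd.}\end{cases}
\]
The first sum ends with $[1]$ or $[2]$. The functions $\pm\beta$ are the \emph{relative roots} of $H$.
\item The group $W$ generated by the orthogonal reflections $s_H$ in the walls preserves the set of relative roots and the function $\beta\mapsto c_\beta$. It acts simply transitively on $\Xi$.
\end{enumerate}

Statement (B) can also be read off from the classification in~\cite{Lu84}. After discarding the simple factors of $\fl$ contained in $\fm$, there are four cases.
\[
\begin{array}{llll}
\fl&\fm&\fl^\beta&\fl^{2\beta}\\ \hline
\mathfrak{sl}_{2j}&\mathfrak{s}(\mathfrak{gl}_j\times\mathfrak{gl}_j)&[j]\otimes[j]&0\\
\mathfrak{sp}_{N+2}&\mathfrak{gl}_1\times\mathfrak{sp}_N&[2j]\oplus[2j-2]\oplus\cdots\oplus[2]&[1]\\
\mathfrak{so}_{N+2}&\mathfrak{gl}_1\times\mathfrak{so}_N&[2j-1]\oplus[2j-3]\oplus\cdots\oplus[1]&0\\
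\mathfrak{so}_{N+4}&\mathfrak{gl}_2\times\mathfrak{so}_N&[2]\otimes([2j-1]\oplus[2j-5]\oplus\cdots)&[1]
\end{array}
\]

As for any affine reflection group, the stabiliser $W_x$ is finite. Its reflections are the $s_H$ with $x\in H$, they generate it, and it is transitive on the alcoves whose closure contains $x$. We fix one such alcove $\nu_0$.

For a wall $H$ with relative root $\beta$, define
\[
d_H=\begin{cases}-2&\text{if }\beta(x)=0,\\ 1&\text{if }\beta(x)=\pm c_\beta r,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemm}\label{lemm:count}
With $\fl$ attached to $H$ as above, $\dim(\fl_\eta/\fm_\eta)-\dim(\fl_0/\fm_0)=d_H$.
\end{lemm}

\begin{proof}
Put $t=\beta(x)/r$. By~\eqref{eq:degree}, the part of $\fl^{i\beta}$ of degree $0$ is the $h$-weight space of weight $-it$, and the part of degree $\eta$ is that of weight $2-it$. For $i=1,2$, let $m_i(j)$ be the multiplicity of the weight $j\in\bQ$ in $\fl^{\pm i\beta}$. It is an even function of $j$, so the number to be computed is
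\[
\sum_{i=1,2}\big(m_i(it+2)+m_i(it-2)-2m_i(it)\big).
\]
By (B), $m_1(j)=\max(0,(c-|j|)/2)$ for $j\in c+2\bZ$, and $m_1(j)=0$ otherwise. We list the non-zero values of the two terms. If $c$ is even, the first term is $1$ at $t=\pm c$ and $-2$ at $t=0$, and the second vanishes. If $c$ is odd, the first term is $1$ at $t=\pm c$ and $-1$ at $t=\pm1$, and the second is $1$ at $t=\pm1$ and $-2$ at $t=0$. In both cases the sum is $d_H$.
\end{proof}

\subsection{Spiral induction}

The spirals with splitting $\fm_*$ are the $\fp^\nu_*=\fp^y_*$, where $y\in\nu\in\Xi$. Let $P^\nu=M_0U^\nu\subset K$ be the parabolic subgroup with Lie algebra $\fp^\nu_0$. Consider the action map
\[
\varpi_\nu:\cT^\nu=K\times^{P^\nu}(\rO_\eta+\fu^\nu_\eta)\to V .
\]
Let $\dot\sC$ be the equivariant local system on $\cT^\nu$ obtained from $\sC_\eta$. By cleanness,
\[
\bI^\nu:=\varpi_{\nu!}\dot\sC=\varpi_{\nu*}\dot\sC .
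\]
This complex is semisimple by the decomposition theorem, and it has nilpotent support~\cite[7.1]{LY1}. By definition, the series $\Irr\Perv_K(V^{\mathrm{nil}})_\xi$ is the set of simple constituents of the $\bI^\nu$. It is finite.

\section{Alcove orders}\label{sec:orders}

This section is purely algebraic. Let $S$ be the symmetric algebra over $\bk$ of the space of affine functions on $\EE$. An affine function $\beta$, including a constant one, gives a linear form $\ell_\beta\in S$. We write $\ell_H=\ell_\beta$ when $\beta$ is a relative root of $H$; signs will not matter. Distinct walls give non-proportional forms.

Let $\hS$ be the completion of $S$ at the augmentation ideal. It is a factorial ring. Put
\[
F=\Frac\hS,\qquad \cQ=F\rtimes W_x .
\]
The ring $\cQ$ acts on $F$.

\begin{defi}\label{defi:order}
An \emph{alcove order} is a family of left $\hS$-submodules $\Lambda(\mu,\nu)\subset\cQ$, for $\mu,\nu\in\Xi$, with the following properties.
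\begin{enumerate}
\item We have $1\in\Lambda(\nu,\nu)$ and $\Lambda(\mu,\nu)\Lambda(\nu,\nu')\subset\Lambda(\mu,\nu')$.
\item There is a $W_x$-invariant integer-valued function $\omega$ on the half-spaces bounded by walls, whose values on the two sides of any wall $H$ add up to $d_H$, for which the following holds. Put
\[
\pi(\mu,\nu)=\prod_{H\text{ separating }\mu\text{ and }\nu}\ell_H^{\;\omega(\text{side of }H\text{ containing }\mu)} .
\]
Then each $\Lambda(\mu,\nu)$ has a basis $(b_w)_{w\in W_x}$ with
\[
b_w\in\pi(\mu,w\nu)\,w+\sum_{w'\prec w}Fw',
\]
for some total order $\prec$ on $W_x$, which may depend on $\mu$ and $\nu$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:rigid}
For every alcove order $\Lambda$ there are elements $g_\nu\in F^\times$ such that the family
\[
\Lambda^\circ(\mu,\nu)=g_\mu^{-1}\Lambda(\mu,\nu)\,g_\nu
\]
does not depend on $\Lambda$.
\end{prop}

\begin{proof}
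Let $\fq$ run over the primes of height one of $\hS$, and write $\Lambda(\mu,\nu)_\fq=\hS_\fq\Lambda(\mu,\nu)$. A free $\hS$-module is the intersection of its localisations at these primes. It therefore suffices to choose the $g_\nu$ and then determine each $\Lambda^\circ(\mu,\nu)_\fq$.

\smallskip\noindent\underline{Step 1.} \emph{Separating the elements of $W_x$.}
Let $I\subset W_x$ be the subgroup acting trivially modulo $\fq$. If $1\ne w\in I$, then $\fq$ contains the image of $1-w$ on linear forms. This image must be a line, so $w$ is a reflection. Hence $I=\{1,s_H\}$ if $\fq=(\ell_H)$ with $x\in H$, and $I=\{1\}$ otherwise.

Choose a linear form $\ell$ such that $w(\ell)\equiv w'(\ell)\bmod\fq$ only when $Iw=Iw'$. By (i), right multiplication by $\ell$ preserves $\Lambda(\mu,\nu)$. It is left $F$-linear, with eigenvalue $w(\ell)$ on $w$. By the Chinese remainder theorem, the projection of $\cQ$ onto the span of a coset $Iw$ is a polynomial in this operator with coefficients in $\hS_\fq$. So these projections preserve $\Lambda(\mu,\nu)_\fq$. Together with (ii), this gives
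\begin{equation}\label{eq:split}
\Lambda(\mu,\nu)_\fq=\bigoplus_{w\in W_x}\hS_\fq\,\pi(\mu,w\nu)\,w\qquad\text{if }I=\{1\}.
\end{equation}

\smallskip\noindent\underline{Step 2.} \emph{Choice of $g_\nu$.}
The set $L_\nu=\Lambda(\nu,\nu_0)\cdot1\subset F$ is a non-zero fractional ideal. Let $g_\nu$ be a greatest common divisor of its elements. We claim that every $D\in\Lambda(\mu,\nu)$ maps $g_\nu\hS$ into $g_\mu\hS$.

Fix $\fq$. The ideal $g_\nu^{-1}L_\nu$ lies in no prime of height one, so by prime avoidance it has an element outside all the $w\fq$. The product $t$ of the $W_x$-conjugates of this element is central in $\cQ$, lies outside $\fq$, and satisfies $tg_\nu\hS\subset L_\nu$. Hence
\[
t\,D(g_\nu\hS)\subset D(L_\nu)\subset L_\mu\subset g_\mu\hS .
\]
Thus $D(g_\nu\hS)\subset g_\mu\hS_\fq$ for every $\fq$, which proves the claim.

Consequently the elements of $\Lambda^\circ(\mu,\nu)$ preserve $\hS\subset F$. This module has a triangular basis with leading coefficients $g_\mu^{-1}\pi(\mu,w\nu)\,w(g_\nu)$.

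\smallskip\noindent\underline{Step 3.} \emph{Primes with $I=\{1\}$.}
Only walls through $x$ can separate $\nu_0$ from $w\nu_0$. So~\eqref{eq:split} gives
\[
\val_\fq g_\nu=\min_w\val_\fq\pi(\nu,w\nu_0)=\val_\fq\pi(\nu,\nu_0).
\]
Applying this to $w^{-1}\fq$ and using the invariance of $\omega$, we get $\val_\fq w(g_\nu)=\val_\fq\pi(w\nu,\nu_0)$. Hence $\Lambda^\circ(\mu,\nu)_\fq$ has as basis the elements
\[
\frac{\pi(\mu,w\nu)\,\pi(w\nu,\nu_0)}{\pi(\mu,\nu_0)}\;w=\Big(\prod_H\ell_H^{\,d_H}\Big)w,
\]
where $H$ runs over the walls which separate $w\nu$ from both $\mu$ and $\nu_0$. These elements do not depend on $\Lambda$.

\smallskip\noindent\underline{Step 4.} \emph{Primes $\fq=(\ell_H)$ with $x\in H$.}
Put $s=s_H$, and let $\sum a_ww\in\Lambda^\circ(\mu,\nu)_\fq$. By Steps 1 and 2, the operator $a_ww+a_{sw}sw$ maps $\hS$ into $\hS_\fq$. Evaluating it at $1$ and at $w^{-1}(\ell_H)$, we find
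\[
a_w+a_{sw}\in\hS_\fq,\qquad \ell_H(a_w-a_{sw})\in\hS_\fq .
\]
So $\Lambda^\circ(\mu,\nu)_\fq$ is contained in the lattice $\mathcal N_\fq$ spanned by the elements $w+sw$ and $\ell_H^{-1}(w-sw)$. We show that they are equal.

With respect to the basis $W_x$ of $\cQ$, the determinant of $\mathcal N_\fq$ has valuation $-|W_x|/2$. Since $\omega$ is $s$-invariant and $d_H=-2$, it takes the value $-1$ on both sides of $H$. Moreover, $H$ separates $\mu$ from $w\nu$ for exactly half of the $w$. So $\prod_w\pi(\mu,w\nu)$ also has valuation $-|W_x|/2$, and
\[
\operatorname{length}\big(\mathcal N_\fq/\Lambda^\circ(\mu,\nu)_\fq\big)=\sum_{w\in W_x}\big(\val_\fq w(g_\nu)-\val_\fq g_\mu\big).
\]
The sum of these lengths over the $W_x$-orbit of $\fq$ is $|W_x|\sum_\fq\val_\fq(g_\nu/g_\mu)$. This changes sign when $\mu$ and $\nu$ are exchanged. As lengths are non-negative, they all vanish.
\end{proof}

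\section{The dDAHA as an alcove order}\label{sec:daha}

\subsection{Definitions}

Let $\bS=\bk[\EE]\otimes\bk[u]$, where $\bk[\EE]$ is the ring of polynomial functions on $\EE$. The dDAHA of $\xi$ is $\bH=\bS\otimes\bk W$. Both factors are subalgebras, and we write $\tau_w$ for the element of $\bH$ given by $w\in W$. The cross relations are
\begin{equation}\label{eq:cross}
\tau_s\,g-s(g)\,\tau_s=c_\beta u\,\frac{g-s(g)}{\beta}\qquad(g\in\bS),
\end{equation}
where $\beta$ is a simple relative root for $\nu_0$ and $s$ is its reflection. This is the algebra $\bH_\xi/(\delta-1)$ of~\cite{Liu}.

A \emph{weight module} is an $\bH$-module which is the sum of its generalised $\bS$-weight spaces of weights $(\lambda,r)$, with $\lambda\in Wx$. The block $\cO_{x,r}(\bH)$ is the category of finitely generated weight modules.

For $\nu\in\Xi$, write $\nu=w_\nu\nu_0$ with $w_\nu\in W$, and put $x_\nu=w_\nu^{-1}x$. If $\Sigma\subset\Xi$ is a set of representatives for $W_x\backslash\Xi$, then $\nu\mapsto x_\nu$ is a bijection $\Sigma\to Wx$.

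\subsection{Completion}

On the polynomial representation $\bH\otimes_{\bk W}\bk=\bS$, the element $\tau_s$ acts by
\[
\frac{\beta-c_\beta u}{\beta}\,s+\frac{c_\beta u}{\beta}.
\]
Distinct automorphisms of $\bS$ are linearly independent over $\Frac\bS$, so this defines a homomorphism $\bH\to\Frac(\bS)\rtimes W$. Multiplying along a reduced word, we obtain for $v\in W$
\begin{equation}\label{eq:leading}
\tau_v=\Big(\prod_{\beta(\nu_0)>0>\beta(v\nu_0)}\frac{\beta-c_\beta u}{\beta}\Big)\,v+(\text{terms of smaller length}),
\end{equation}
where $\beta$ runs over relative roots. In particular, the homomorphism is injective.

For $\lambda\in Wx$, let $\hbS_\lambda$ be the completion of $\bS$ at $(\lambda,r)$, with unit $1_\lambda$. Inside the ring
\[
\widetilde\cQ=\Big(\prod_\lambda\Frac\hbS_\lambda\Big)\rtimes W,
\]
which contains $\bH$, put
\[
\hbS=\bigoplus_{\lambda\in Wx}\hbS_\lambda,\qquad \hbH=\bigoplus_{v\in W}\hbS\,\tau_v .
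\]
The second sum is direct by~\eqref{eq:leading}. The operator $\beta^{-1}(1-s)$ preserves $\hbS$, and~\eqref{eq:cross} holds for $g\in\hbS$. Hence $\hbH=\bigoplus_{\lambda,\lambda'}1_\lambda\hbH1_{\lambda'}$ is a non-unital ring, stable under multiplication by $\bH$ on both sides. Its product is determined by those of $\hbS$ and $W$ together with~\eqref{eq:cross}. These relations are preserved by reversing products and replacing $\tau_v$ with $\tau_{v^{-1}}$. So $\hbH$ has an anti-involution which fixes $\hbS$.

We consider only $\hbH$-modules $\sM$ with $\sM=\bigoplus_\lambda1_\lambda\sM$. We call such a module \emph{discrete} if each vector of $1_\lambda\sM$ is killed by a power of the maximal ideal of $\hbS_\lambda$. This is automatic when the $1_\lambda\sM$ are finite-dimensional.

\begin{lemm}\label{lemm:modules}
Weight modules are the same as discrete $\hbH$-modules. The generalised weight space of weight $(\lambda,r)$ is $1_\lambda\sM$.
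\end{lemm}

\begin{proof}
A discrete module is a weight module because $\bH\hbH\subset\hbH$. Conversely, $\hbS$ acts on a weight module through the weight decomposition. Any $g\in\hbS$ can be approximated by an element of $\bS$ to any order at finitely many given points. So~\eqref{eq:cross} holds for $g$ on each vector, and $\hbH$ acts. The two constructions are mutually inverse, and they match submodules and morphisms.
\end{proof}

\subsection{The order}

The assignment $\ell_\beta\mapsto\beta-\beta(x)u/r$, for all affine functions $\beta$, is a $W_x$-equivariant isomorphism $S\to\bS$. It takes the augmentation ideal to the ideal of $(x,r)$. We use it to identify $\hS$ with $\hbS_x$, and $\cQ$ with $1_x\widetilde\cQ1_x$.

\begin{prop}\label{prop:alg}
The modules $\Lambda^{\mathrm{alg}}(\mu,\nu)=w_\mu\,1_{x_\mu}\hbH\,1_{x_\nu}\,w_\nu^{-1}\subset\cQ$ form an alcove order.
\end{prop}

\begin{proof}
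Condition (i) is clear. We claim that the elements $1_\lambda\tau_v1_{\lambda'}$ with $v\lambda'=\lambda$ form an $\hbS_\lambda$-basis of $1_\lambda\hbH1_{\lambda'}$. They are independent by~\eqref{eq:leading}. Let $D=\sum_v g_v\tau_v$ lie in $1_\lambda\hbH1_{\lambda'}$, and let $v$ have maximal length among the elements with $g_v\neq0$. The coefficient of $v$ in $D\in\widetilde\cQ$ is non-zero, so $D=D1_{\lambda'}$ forces $v\lambda'=\lambda$. Subtracting $g_v\tau_v1_{\lambda'}$ removes the term $g_v\tau_v$ and changes only shorter terms. The claim follows by induction.

For $\lambda=x_\mu$ and $\lambda'=x_\nu$, the relevant elements are $v=w_\mu^{-1}ww_\nu$ with $w\in W_x$. Order them by length, breaking ties arbitrarily. By~\eqref{eq:leading} and (C), we obtain a triangular basis of $\Lambda^{\mathrm{alg}}(\mu,\nu)$ with leading terms
\[
\Big(\prod_{\beta(\mu)>0>\beta(w\nu)}\frac{\beta-c_\beta u}{\beta}\Big)\,w .
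\]
Up to a unit of $\hS$, the factor indexed by $\beta$ is $\ell_\beta^{-1}$ if $\beta(x)=0$, it is $\ell_\beta$ if $\beta(x)=c_\beta r$, and it is $1$ otherwise. Define $\omega(\{\beta>0\})$ to be $-1$, $1$ and $0$ in these three cases. This function is $W_x$-invariant, and its two values at a wall $H$ add up to $d_H$.
\end{proof}

\section{The extension algebra as an alcove order}\label{sec:ext}

\subsection{The stabiliser of $e$}

Let $B$ be the stabiliser of $e$ in $M_{0,q}$. By (A), its neutral component is the torus
\[
A=\{(zq^h,q)\;;\;z\in Z,\ q\in\bC^\times\},
\]
and $\Gamma=B/A$ is the component group of $Z_{M_0}(e)$. Thus $\sC_\eta$ is $M_{0,q}$-equivariant, and corresponds to an irreducible representation $\chi$ of $\Gamma$. The complexes $\bI^\nu$ are therefore $K_q$-equivariant.

The map $y\mapsto\tilde y=(y,-r)$ embeds $\EE$ in $\bX_*(A)_\bQ$ as an affine hyperplane which misses the origin. This identifies $\rH^*_A(\mathrm{pt})$ with $S$. Let $a$ be an affine root of degree $0$ or $\eta$, so that $\fg_a$ lies in the $K_q$-module $\fk$ or $V$ respectively. Since $2r=\eta/m$, the weight of $\tilde y$ on $\fg_a$ is $a(y)$ in both cases. So the weight of $A$ on $\fg_a$ is $\ell_{a|_\EE}$. In particular,
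\[
Z_{K_q}(A)=M_{0,q},\qquad V^A=\fm_\eta .
\]

Let $K_\phi=Z_K(\phi)^\circ$. It is reductive, being the neutral component of the fixed points of an automorphism of finite order of $Z_G(\phi)$. Let $N$ be the normaliser of $Z$ in $K_\phi$. It fixes $e$ and $h$, so it normalises $A$ and $B$.

\begin{lemm}\label{lemm:weyl}
The action on $\EE$ gives isomorphisms $N/Z\cong N_{K_q}(A)/M_{0,q}\cong W_x$. Moreover, $NB/A=W_x\times\Gamma$.
\end{lemm}

\begin{proof}
The group $N_{K_q}(A)/M_{0,q}$ acts faithfully on $\EE$. Its elements have representatives in $N_K(T)$, which are linear isometries of $\mathbb{A}$ permuting the affine roots. Hence they permute the alcoves and fix $x$.

The centraliser of $Z$ in $K_\phi$ centralises $A$, so it lies in $Z_{M_0}(e)$. By (A), $Z$ is a maximal torus of $K_\phi$. Thus $N\cap M_{0,q}=Z$, and $N/Z$ is the Weyl group of $K_\phi$.

Let $H$ be a wall through $x$. By (B), $\fl^\beta\oplus\fl^{2\beta}$ contains a non-zero vector killed by $\phi$. This vector has degree $0$ by~\eqref{eq:degree}. So $K_\phi$ has a root proportional to the linear part of $\beta$, and its reflection acts on $\EE$ as $s_H$. It follows that $N/Z$ contains $W_x$.

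Now let $g\in N_{K_q}(A)$. After multiplying $g$ by a lift of an element of $W_x$, we may assume that it stabilises $\nu_0$. It then normalises $P^{\nu_0}_q$, so it lies in $P^{\nu_0}_q\cap N_{K_q}(A)=M_{0,q}$. This proves the first assertion.

Finally, $Z_{M_0}(e)=Z_M(\phi)$ normalises $K_\phi$ and centralises $Z$, so it normalises $N$. The images of $N$ and $B$ in $NB/A$ are therefore normal subgroups, and they meet trivially.
\end{proof}

For $w\in W_x$, choose a lift $\dot w\in N$. It carries $\fp^\nu_*$ to $\fp^{w\nu}_*$, and it preserves $\sC_\eta$ by the lemma. Hence $\bI^{w\nu}\cong\bI^\nu$.

\subsection{Localised costalks}

For a $K_q$-equivariant complex $\sF$ on a variety, and a $B$-stable locally closed subvariety $Y$ with inclusion $i$, define the graded $S$-module
\[
\HH(Y,\sF)=\Hom_\Gamma\big(\chi,\rH^*_A(Y,i^!\sF)\big).
\]
For $\sF$ on $V$, put
\[
\VV(\sF)=F\otimes_S\HH(\{e\},\sF).
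\]
Since $NB$ fixes $e$, Lemma~\ref{lemm:weyl} shows that $\VV$ is a functor to left $\cQ$-modules.

Let $Y^\mu=e+\fu^\mu_\eta$. We have $[\cT^\mu/K_q]=[Y^\mu/BU^\mu]$, and $\dot\sC$ corresponds to the constant local system given by $\chi$. As $U^\mu$ is unipotent, the adjunction $(\varpi_{\mu!},\varpi_\mu^!)$ gives
\begin{equation}\label{eq:adj}
\Ext^*_{K_q}(\bI^\mu,\sF)\cong\HH(Y^\mu,\sF),
\end{equation}
naturally in $\sF$, up to an even shift of degrees. In particular, the left-hand side is a graded $S$-module.

The only $A$-fixed point of $Y^\mu$ is $e$. By the localisation theorem, the push-forward map $\VV(\sF)\to F\otimes_S\HH(Y^\mu,\sF)$ is an isomorphism. We obtain a natural $S$-linear map
\[
\rho_\mu:\Ext^*_{K_q}(\bI^\mu,\sF)\to\VV(\sF).
\]
Put $\bv_\mu=\rho_\mu(\id)\in\VV(\bI^\mu)$. By naturality, $\rho_\mu(\varphi)=\VV(\varphi)\bv_\mu$.

\begin{prop}\label{prop:cells}
The $\cQ$-module $\VV(\bI^\nu)$ is free on $\bv_\nu$. The $S$-module $\Ext^*_{K_q}(\bI^\mu,\bI^\nu)$ is free and concentrated in even degrees. It has a basis $(\varphi_w)_{w\in W_x}$ such that, for some total order $\prec$,
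\begin{equation}\label{eq:euler}
\rho_\mu(\varphi_w)\in\frac{\eu\big(\fu^{w\nu}_\eta/(\fu^{w\nu}_\eta\cap\fu^\mu_\eta)\big)}{\eu\big(\fu^\mu_0/(\fu^\mu_0\cap\fu^{w\nu}_0)\big)}\;w\bv_\nu+\sum_{w'\prec w}Fw'\bv_\nu .
\end{equation}
\end{prop}

\begin{proof}
Put $\cY=\varpi_\nu^{-1}(Y^\mu)\subset\cT^\nu$. By~\eqref{eq:adj} and base change for $\bI^\nu=\varpi_{\nu*}\dot\sC$, the extension module is $\HH(\cY,\dot\sC)$. For each $P^\mu$-orbit $\Omega\subset K/P^\nu$, let $\cY_\Omega$ be the part of $\cY$ over $\Omega$. Write $\Omega=U^\mu M_0g_0P^\nu/P^\nu$ with $g_0\in N_K(T)$.

Choose $y\in\mu$ and put $\gamma=-\varepsilon\tilde y$. Then $\gamma$ has centraliser $M_{0,q}$ in $K_q$ and fixed space $\fm_\eta$ in $V$, and $V^{\gamma>0}=\fu^\mu_\eta$. Put $\gamma'=g_0^{-1}\gamma g_0\in\bX_*(T_q)_\bQ$.

\smallskip\noindent\underline{Step 1.} \emph{If $\gamma'\notin\bX_*(A)_\bQ$, then $\HH(\cY_\Omega,\dot\sC)=0$.}
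Subtracting an element of $\bX_*(A)_\bQ$ from $\gamma'$, we obtain $\gamma''\in\bX_*(T)_\bQ$ which is not central in $M$ and which acts on $\fm_\eta$ as $\gamma'$ does. For $g\in M_0g_0$, the fibre of $\cY_\Omega$ over $gP^\nu$ is isomorphic to
\[
(g^{-1}e+V^{\gamma'>0})\cap(\rO_\eta+\fu^\nu_\eta),
\]
and $g^{-1}e$ is fixed by $\gamma'$. Decompose $V$ into weight spaces of $T$. We see that the fibre is either empty or isomorphic to
\[
\big((z+\fm_\eta^{\gamma''>0})\cap\rO\big)\times(\fu^\nu_\eta)^{\gamma'>0},
\]
where $z$ is the $\fm_\eta$-component of $g^{-1}e$. The local system comes from the first factor. By Lemma~\ref{lemm:cusp}, $\rH^*_c(-,\dot\sC^\vee)$ vanishes on this fibre. Since $U^\mu$ acts on $\cY_\Omega$, it vanishes on all the fibres, and hence on $\cY_\Omega$. By Verdier duality, $\rH^*(\cY_\Omega,i^!\dot\sC)=0$. The equivariant cohomology then vanishes too.

\smallskip\noindent\underline{Step 2.} \emph{The other strata.}
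Suppose that $\gamma'\in\bX_*(A)_\bQ$. Then $g_0^{-1}M_{0,q}g_0\supset M_{0,q}$ and $g_0^{-1}\fm_\eta\supset\fm_\eta$, and both inclusions are equalities by dimension. The torus $A$ is the neutral component of the kernel of the action of $M_{0,q}$ on $\fm_\eta$, so $g_0$ normalises $A$. By Lemma~\ref{lemm:weyl}, the orbits of this kind are the $U^\mu\dot wP^\nu/P^\nu$ for $w\in W_x$. They are distinct, since each contains a single $A$-fixed point. The corresponding stratum is the affine space
\[
\cY_w=U^\mu\times^{U^\mu\cap U^{w\nu}}\big(e+(\fu^\mu_\eta\cap\fu^{w\nu}_\eta)\big).
\]
It contains the $B$-fixed point $p_w=[\dot w,e]\in\varpi_\nu^{-1}(e)$, with tangent space
\[
\Theta_w\cong\fu^\mu_0/(\fu^\mu_0\cap\fu^{w\nu}_0)\oplus(\fu^\mu_\eta\cap\fu^{w\nu}_\eta).
\]
No weight of $A$ on $\Theta_w$ is zero.

Since $W_x$ commutes with $\Gamma$, the fibre of $\dot\sC$ at $p_w$ is $\chi$. So $\HH(\{p_w\},\dot\sC)$ and $\HH(\cY_w,\dot\sC)$ are free of rank one over $S$, in even degrees. Choose a generator $[p_1]$ for $w=1$, and put $[p_w]=w[p_1]$. The push-forward of $[p_w]$ to $\cY_w$ is $\eu(\Theta_w)$ times a generator.

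\smallskip\noindent\underline{Step 3.} \emph{The basis.}
Order the orbits $\Omega$ so that every initial union is closed. By Steps 1 and 2 and parity, the long exact sequences for this filtration of $\cY$ break into short exact sequences. So $\HH(\cY,\dot\sC)$ is free, with a basis $(\varphi_w)$ lifting the generators of the $\HH(\cY_w,\dot\sC)$. The images of the $[p_w]$ are triangular in this basis, with diagonal entries $\eu(\Theta_w)$. Hence the $[p_w]$ form an $F$-basis of $\VV(\bI^\nu)$, and
\[
\rho_\mu(\varphi_w)\in\eu(\Theta_w)^{-1}[p_w]+\sum_{w'\prec w}F[p_{w'}].
\]

It remains to find $\bv_\nu$. Under adjunction and base change, the identity of $\bI^\nu$ is the class of the diagonal in $\cT^\nu\times_V\cT^\nu$. For $\mu=\nu$, the part of the diagonal over $Y^\nu$ is the closed stratum $\cY_1\cong Y^\nu$. Thus, after rescaling $[p_1]$, we have $\bv_\nu=\eu(\fu^\nu_\eta)^{-1}[p_1]$, and so
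\[
[p_w]=\eu(\fu^{w\nu}_\eta)\,w\bv_\nu .
\]
This shows that $\bv_\nu$ is a free generator. Substituting in the previous formula gives~\eqref{eq:euler}.
\end{proof}

\subsection{The order}

For $\varphi\in\Ext^*_{K_q}(\bI^\mu,\bI^\nu)$, define $D_\varphi\in\cQ$ by $\VV(\varphi)\bv_\mu=D_\varphi\bv_\nu$. Let $\Lambda^{\mathrm{geo}}(\mu,\nu)$ be the $\hS$-span of these elements.

\begin{prop}\label{prop:geo}
The family $\Lambda^{\mathrm{geo}}$ is an alcove order. The map $\varphi\mapsto D_\varphi$ extends to isomorphisms
\[
\prod_{k\in\bZ}\Ext^k_{K_q}(\bI^\mu,\bI^\nu)\cong\Lambda^{\mathrm{geo}}(\mu,\nu)
\]
which reverse products.
\end{prop}

\begin{proof}
We have $D_{\id}=1$. Since $\VV(\psi)$ is $\cQ$-linear, we also have $D_{\psi\circ\varphi}=D_\varphi D_\psi$. By Proposition~\ref{prop:cells}, the map $\varphi\mapsto D_\varphi$ is an $S$-linear embedding, and $\Lambda^{\mathrm{geo}}(\mu,\nu)$ is identified with $\hS\otimes_S\Ext^*=\prod_k\Ext^k$. The ring $\hS$ is generated by $S$ and $\hS^{W_x}$, and the latter is central in $\cQ$. So the family is closed under multiplication, and its product is the continuous extension of the opposite Yoneda product. This gives condition (i) of Definition~\ref{defi:order}.

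An affine root contributes to the fraction in~\eqref{eq:euler} only if it has opposite signs on $\mu$ and $w\nu$. Its weight is then a non-zero multiple of $\ell_H$ for a separating wall $H$. For a side $H^+$ of $H$, with $\fl$ attached to $H$ as in (B), put
\[
\omega(H^+)=\sum_{\substack{\fg_a\subset\fl_\eta\\ \varepsilon a>0\text{ on }H^+}}\dim\fg_a\;-\sum_{\substack{\fg_a\subset\fl_0\\ \varepsilon a<0\text{ on }H^+}}\dim\fg_a .
\]
Then the fraction equals $\pi(\mu,w\nu)$ up to a non-zero scalar. The function $\omega$ is $W_x$-invariant because $N$ acts on $\fk$ and $V$. Its two values at $H$ add up to $d_H$ by Lemma~\ref{lemm:count}. This gives condition (ii).
\end{proof}

\section{Simple modules}\label{sec:simple}

Consider the ring
\[
\hcH=\bigoplus_{\mu,\nu\in\Sigma}\ \prod_{k\in\bZ}\Ext^k_{K_q}(\bI^\nu,\bI^\mu)
\]
with the Yoneda product, and let $\be_\nu\in\hcH$ be the identity of $\bI^\nu$.

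\begin{theo}\label{theo:iso}
There is a ring isomorphism $\hbH\cong\hcH$ which sends $1_{x_\nu}$ to $\be_\nu$ for every $\nu\in\Sigma$.
\end{theo}

\begin{proof}
By Propositions~\ref{prop:alg}, \ref{prop:rigid} and~\ref{prop:geo}, we have isomorphisms of rings
\[
\hbH\cong\bigoplus_{\mu,\nu\in\Sigma}\Lambda^{\mathrm{alg}}(\mu,\nu)\cong\bigoplus_{\mu,\nu\in\Sigma}\Lambda^{\mathrm{geo}}(\mu,\nu)\cong\hcH^{\mathrm{op}}
\]
which match the idempotents. Compose them with the anti-involution of $\hbH$.
\end{proof}

The ring $\hcH$ acts on perverse cohomology, and hence on $\bL_\sF=\bigoplus_{\nu\in\Sigma}[\bI^\nu:\sF]$. Here it does not matter whether $\sF$ is taken $K$- or $K_q$-equivariant. Indeed, as $\bC^\times_q$ is connected, the forgetful functor on perverse sheaves is fully faithful and preserves simplicity. The spaces $\be_\nu\bL_\sF=[\bI^\nu:\sF]$ are finite-dimensional. By Theorem~\ref{theo:iso} and Lemma~\ref{lemm:modules}, $\bL_\sF$ is therefore a weight module for $\bH$.

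\begin{theo}\label{theo:main}
Let $\sF$ be a simple $K$-equivariant perverse sheaf on $V^{\mathrm{nil}}$.
\begin{enumerate}
\item The $\bH$-module $\bL_\sF$ is non-zero if and only if $\sF$ is in the series of $\xi$. In that case it is simple.
\item The map $\sF\mapsto\bL_\sF$ is a bijection $\Irr\Perv_K(V^{\mathrm{nil}})_\xi\to\Irr\cO_{x,r}(\bH)$.
\item The generalised weight space of $\bL_\sF$ of weight $(x_\nu,r)$ is $[\bI^\nu:\sF]$.
\item Every weight module with the same weight multiplicities as $\bL_\sF$ is isomorphic to $\bL_\sF$.
\end{enumerate}
\end{theo}

\begin{proof}
Statement (iii) holds by construction. The criterion for non-vanishing is the definition of the series, since $\bI^{w\nu}\cong\bI^\nu$ for $w\in W_x$.

Decompose each $\bI^\nu$ into shifts of simple perverse sheaves. Between simple perverse sheaves, there are no extensions of negative degree, and those of degree zero are given by Schur's lemma. So the action on the $\bL_\sF$ is a surjection
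\[
\hcH\to\bigoplus_\sF\ \bigoplus_{\mu,\nu\in\Sigma}\Hom\big([\bI^\nu:\sF],[\bI^\mu:\sF]\big),
\]
whose kernel $J$ consists of the extensions of positive degree between simple summands. The target is a direct sum of rings of finitely supported matrices. Its simple modules are the non-zero $\bL_\sF$, and they are pairwise non-isomorphic.

We show that $J$ kills every simple $\hcH$-module $\sM$. The $j$-th power of $\be_\nu J\be_\nu$ lies in degrees at least $j$ minus a constant. Geometric series in this ideal therefore converge, and it lies in the Jacobson radical of $\be_\nu\hcH\be_\nu$. Choose $\nu$ with $\be_\nu\sM\ne0$. Then $\sM=\hcH\be_\nu\sM$, and $\be_\nu\sM$ is simple over $\be_\nu\hcH\be_\nu$. Hence $\be_\nu J\sM=\be_\nu J\be_\nu\sM=0$. So $J\sM\ne\sM$, and $J\sM=0$.

Thus the simple $\hbH$-modules are exactly the non-zero $\bL_\sF$, and they are all discrete. By Lemma~\ref{lemm:modules}, they are the simple objects of $\cO_{x,r}(\bH)$. This proves (i) and (ii).

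For (iv), we use the following result of Lusztig--Yun~\cite[8.4(a)]{LY1}, \cite[11.6]{LY2}. The split Grothendieck group of semisimple complexes in the series of $\xi$ is generated, up to shifts, by the \emph{quasi-monomial} complexes of type $\xi$. By~\cite[1.8(b)]{LY1} and the transitivity of induction, each of these complexes has a non-zero direct sum of shifts which is isomorphic to some $\bI^\nu$.

Consequently, the classes of the perverse sheaves $\bigoplus_k\pH^k\bI^\nu$ span the $\bQ$-vector space with basis $\Irr\Perv_K(V^{\mathrm{nil}})_\xi$. Equivalently, the characters $\nu\mapsto\dim[\bI^\nu:\sF]$ of the simple modules are linearly independent.

Now let $\sM$ be a weight module with the character of $\bL_\sF$. As the series is finite, there is a finite set of weights which meets the support of every simple weight module. It then meets the support of every non-zero subquotient of $\sM$, so $\sM$ has finite length. By the independence of characters, $\sM$ has the same composition factors as $\bL_\sF$. Hence $\sM\cong\bL_\sF$.
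\end{proof}

The actions on $\bL_\sF$ constructed in~\cite{LY3} and in~\cite{Liu} both have the weight decomposition (iii). By (iv), they give modules isomorphic to ours. So Theorem~\ref{theo:main} contains the simplicity conjecture of~\cite[\S1.2]{LY3}, as well as all parts of the classification theorem of~\cite[\S9]{Liu}, including its twisted form.

\section{Example: trivial stabiliser}\label{sec:example}

Suppose that $W_x=\{1\}$. Step 3 in the proof of Proposition~\ref{prop:rigid} shows that $\Lambda^\circ(\nu,\nu)=\hS$, and that $\Lambda^\circ(\mu,\nu)\Lambda^\circ(\nu,\mu)$ is generated by the product of the $\ell_H^{d_H}$ over the walls separating $\mu$ and $\nu$. So there is one simple module for each region cut out by the walls with $d_H=1$. Its weights are the $(x_\nu,r)$ for the alcoves $\nu$ in that region, each with multiplicity one.

For instance, take the system for $\mathrm{Sp}(4)$ with $M=\bC^\times\times\mathrm{SL}(2)$ studied in~\cite[\S10]{Liu}. In a suitable coordinate $t$ on $\EE$, the relative roots are $\pm(t-k)$ with $c=3$ and $\pm(2t-2k-1)$ with $c=2$, for $k\in\bZ$. For $x=3/8$ and $r=-1/8$, the walls with $d_H=1$ are $t=0$ and $t=1/2$. We recover the three simple modules found there: one of dimension one and two of infinite dimension.

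\end{document}
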